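\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\SAlg}{\mathbf{SAlg}}
\newcommand{\dgS}{\mathbf{dg}\mbox{-}\mathbf{SAlg}}
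\newcommand{\coS}{\mathbf{SAlg}^{\mathcal E^\times}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\del}{\partial}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[A path object for dg algebras of differentiable functions]{An Explicit Path Object for Differential Graded Superalgebras of Differentiable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{model category, differential graded, Fermat theory, path object}

\begin{abstract}
Carchedi and Roytenberg constructed a model structure on unbounded differential graded algebras over any super Fermat theory admitting integration, together with a Quillen adjunction to algebras with an action of the automorphism group of the odd line. We give a short proof of their theorem in its full generality. The path object of a differential graded algebra is taken to be an ordinary tensor product over its ring of $0$-cocycles. This removes the need to construct coproducts of differential graded algebras over the theory, or to prove homotopy invariance for them.
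\end{abstract}

\maketitle

\section{Introduction.}

This paper gives a simpler proof of the main theorem of Carchedi and Roytenberg \cite{dg2}. That theorem concerns a super Fermat theory $\bS$, such as the theory of $C^\infty$-superalgebras, and differential graded $\bS$-algebras. These are differential graded superalgebras in which the operations of $\bS$ can be applied to $0$-cocycles. The theorem says that they form a model category, provided that functions in $\bS$ have primitives.

As usual, the work lies in finding a path object for each algebra $\B$. The classical choice $\B[t,dt]$ will not do, since its $0$-cocycles need not admit the operations of $\bS$ (Example \ref{eg:poly}). In \cite{dg2} it is replaced by the coproduct $\B\circledast\Omega_1$ of differential graded $\bS$-algebras, where $\Omega_1$ denotes forms on the line. This coproduct is built from a succession of pushouts and relative completions \cite[Section 4 and Appendix B]{dg2}, and its cohomology must then be determined. For algebras without a grading, homotopy invariance is proved there by turning homotopies into chain homotopies and contracting the line. For $\circledast$, the reader is referred to an analogous argument \cite[Lemma 5.19, Corollary 5.20 and Remark 5.22]{dg2}.

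Our main observation is that an ordinary tensor product suffices. Let $\R=Z^0(\B)$, let $\R\{t\}$ be the $\bS$-algebra obtained by adjoining a variable to $\R$, and put
\[
\cP=\bigl(\B\otimes_\R\R\{t\}\bigr)[dt].
\]
One split exact sequence shows that $\cP$ has the cohomology of $\B$. So every $0$-cocycle of $\cP$ is a constant plus a coboundary. Since $d\B^{-1}\subset\R$, all such elements come from a square-zero extension of $\R\{t\}$, and there the operations of $\bS$ are already defined. Thus $\cP$ is a differential graded $\bS$-algebra as it stands, with no completion.

The surrounding method is not new. The path object argument is Quillen's \cite{ha}, and forms on the interval serve the same purpose in \cite{pldr}. From \cite{dg2} we take the integration axiom, the descent of primitives from free algebras to all algebras, and the path object for algebras with a group action. For connective algebras, Steffens \cite{steffens} has an argument valid for every Fermat theory over $\QQ$. We know of no proof of the unbounded super case other than that of \cite{dg2}, and later accounts such as \cite{pridham,carchedi,bmns} take the model structure from that paper. No result of \cite{dg2} is used below.

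\subsection{Organization and main results}
Section \ref{sec:dg} recalls the category $\dgS$ of differential graded $\bS$-algebras, the category $\coS$ of $\bS$-algebras acted on by the automorphisms of the odd line, and the adjunction
\begin{equation}\label{eq:adj}
\tau_\dagger:\dgS\rightleftarrows\coS:\tau^\dagger,\qquad \tau^\dagger\A=\A_\alg .
\end{equation}
Section \ref{sec:int} puts the integration axiom in the form of an exact sequence, and Section \ref{sec:path} constructs the path objects. In Section \ref{sec:models} we deduce the following, which is \cite[Theorem 1.1]{dg2} with both model structures specified.

\begin{thm}\label{thm:main}
Let $\bS$ be a super Fermat theory over $\QQ$ which admits integration.
\begin{enumerate}
\item The surjections and the cohomology isomorphisms are the fibrations and the weak equivalences of a cofibrantly generated model structure on $\dgS$.
\item There is a cofibrantly generated model structure on $\coS$ in which $f$ is a fibration, or a weak equivalence, exactly when $f_\alg$ is one. It makes \eqref{eq:adj} a Quillen adjunction.
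\end{enumerate}
\end{thm}

Section \ref{sec:models} ends with the bounded, ungraded and even versions, and with two comments on part (2). The routine verification that both categories are locally presentable, and that the adjoints exist, is in Appendix \ref{app}.

\subsection{Notation and conventions}
Rings contain $\QQ$ and are supercommutative. Signs are governed by parity, and ideals and modules are $\ZZ_2$-graded. We write $\KK$ for the initial $\bS$-algebra, $\odot$ for the coproduct in the category $\SAlg$ of $\bS$-algebras, and $\R\{x,\dots\}$ for the result of freely adjoining variables to an $\bS$-algebra $\R$. Limits and filtered colimits in $\SAlg$ are computed on underlying sets.

We use three basic properties of a super Fermat theory \cite{dg1}. In the purely even setting the first two go back to Dubuc and Kock \cite{1forms}.
\begin{enumerate}
\item[(F1)] The quotient of an $\bS$-algebra by an ideal has a unique $\bS$-algebra structure for which the projection is a morphism.
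\item[(F2)] Operations $f$ of $\bS$ have left partial derivatives, and
\[
f(a_1+m_1,\dots,a_k+m_k)=f(a)+\sum_i m_i\,(\del_if)(a)
\]
whenever the $m_i$ lie in an ideal of square zero. For an $\bS$-algebra $\R$ and an $\R$-module $M$, this formula makes the square-zero extension $\R\oplus M$ an $\bS$-algebra, functorially in $M$. (This is the chain rule.)
\item[(F3)] If $\xi$ is odd, then $\R\{\xi\}=\R\oplus\xi\R$.
\end{enumerate}

\section{Differential graded structures.}\label{sec:dg}

The definitions in this section are those of \cite[Section 4]{dg2}.

\subsection{Differential graded $\bS$-algebras.}
A \emph{differential graded superalgebra} is a supercommutative $\KK$-algebra $\B=\bigoplus_{n\in\ZZ}\B^n$, graded independently of its parity, with an odd $\KK$-linear derivation $d$ of degree $1$ such that $d^2=0$.

\begin{defn}
A \emph{differential graded $\bS$-algebra} is a differential graded superalgebra $\B$ with an $\bS$-algebra structure on $Z^0(\B)=\B^0\cap\Ker d$ extending its $\KK$-algebra structure. Morphisms are the maps of differential graded superalgebras which restrict to $\bS$-algebra maps on $Z^0$.
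\end{defn}

\subsection{Coactions and their algebraic parts.}
The automorphisms $\theta\mapsto\nu+u\theta$ of the odd line are corepresented by $\cH=\KK\{u,u^{-1},\nu\}$, with $u$ even and $\nu$ odd. An object of $\coS$ is an $\bS$-algebra $\A$ with a \emph{coaction}. This is an $\bS$-algebra map $\Psi=\Psi_{u,\nu}:\A\to\cH\odot\A$ such that
\begin{equation}\label{eq:coact}
\Psi_{1,0}=\id,\qquad \Psi_{u'',\nu''}\circ\Psi_{u',\nu'}=\Psi_{u'u'',\,\nu'+u'\nu''},
\end{equation}
where the maps are extended so as to fix the parameters. Morphisms are the equivariant $\bS$-algebra maps.

Put $\Phi=\Psi_{u,0}$. By (F3) we have $\Psi_{1,\nu}(a)=a+\nu\,da$ for an odd derivation $d$. The \emph{weight spaces} of $\A$ are
\[
\A^n=\{a\in\A\mid\Phi(a)=u^{-n}a\},\qquad n\in\ZZ.
\]
Specializing \eqref{eq:coact} gives $d^2=0$, $\Psi(a)=\Phi(a)+\nu\Phi(da)$ and $\Psi_{1,\nu}\circ\Phi=\Psi_{u,u\nu}$. Hence, for $a\in\A^n$,
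\begin{equation}\label{eq:weight}
\Psi(a)=u^{-n}a+u^{-n-1}\nu\,da,\qquad\Psi(da)=u^{-n-1}da.
\end{equation}
So the \emph{algebraic part} $\A_\alg=\bigoplus_n\A^n$ is a differential graded superalgebra. Its $0$-cocycles form the equalizer of $\Psi$ and the inclusion $\A\to\cH\odot\A$, which is an $\bS$-algebra. This defines the functor $\tau^\dagger$ of \eqref{eq:adj}.

\begin{eg}\label{eg:disc}
Let $\D^n_\varepsilon=\KK\{x,dx\}$ be free on a generator $x$ of parity $\varepsilon$ and a generator $dx$ of the opposite parity. The formulas \eqref{eq:weight}, with $x$ in place of $a$, satisfy \eqref{eq:coact}, and so define a coaction on $\D^n_\varepsilon$. A morphism $\D^n_\varepsilon\to\A$ is the same as an element of $\A^n$ of parity $\varepsilon$.
\end{eg}

\section{Integration.}\label{sec:int}

Let $\R$ be an $\bS$-algebra, and let $t$ and $\epsilon$ be even. By (F2) there is an $\bS$-algebra map under $\R$ sending $t$ to $t+\epsilon$, namely
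\begin{equation}\label{eq:del}
\R\{t\}\To\R\{t\}\oplus\epsilon\R\{t\},\qquad f\mapsto f+\epsilon\,\del f ,
\end{equation}
where $\epsilon^2=0$. The operator $\del$ so defined is an $\R$-linear derivation, natural in $\R$. For free $\R$ it is the partial derivative in $t$.

\begin{defn}[{\cite[Definition 5.11]{dg2}}]
The theory $\bS$ \emph{admits integration} if $\del:\F\{t\}\to\F\{t\}$ is surjective with kernel $\F$ for every finitely generated free $\bS$-algebra $\F$.
\end{defn}

We assume this from now on. The next lemma is a version of \cite[Lemma 5.15]{dg2} with coefficients in a module.

\begin{lem}\label{lem:exact}
For every $\bS$-algebra $\R$ and every $\R$-module $M$, the sequence
\[
0\To M\To M\otimes_\R\R\{t\}\xrightarrow{\ 1\otimes\del\ }M\otimes_\R\R\{t\}\To0
\]
is exact.
\end{lem}

\begin{proof}
Write $\R=\F/I$ with $\F$ free. The sequence $0\to\F\to\F\{t\}\xrightarrow{\del}\F\{t\}\to0$ is exact, being a filtered colimit of the same sequences for finitely generated free algebras. Evaluation at $t=0$ splits it as a sequence of $\F$-modules, so it stays exact after applying $M\otimes_\F(-)$. Finally, by (F1), $\F\{t\}/I\F\{t\}$ has the universal property of $\R\{t\}$. Therefore $M\otimes_\F\F\{t\}=M\otimes_\R\R\{t\}$, compatibly with $\del$.
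\end{proof}

Now let $E$ be a differential graded superalgebra with an even $\KK$-linear derivation $\del$ of degree $0$ which commutes with $d$. Adjoining an odd variable $dt$ of degree $1$ gives a differential graded superalgebra
\begin{equation}\label{eq:cone}
E[dt]=E\oplus dt\,E,\qquad D(a+dt\,b)=da+dt\,(\del a-db).
\end{equation}

\begin{lem}\label{lem:cone}
If $\del:E\to E$ is surjective with kernel $C$, then $C\to E[dt]$ is a cohomology isomorphism.
\end{lem}

\begin{proof}
The cokernel is a shift of the cone of the isomorphism $\del:E/C\to E$.
\end{proof}

\section{Path objects.}\label{sec:path}

Call a morphism of $\dgS$ a \emph{fibration} if it is surjective, and a \emph{weak equivalence} if it is a cohomology isomorphism. Call a morphism $f$ of $\coS$ a fibration or a weak equivalence if $f_\alg$ is one.

\begin{defn}
In either category, a \emph{path object} for $\B$ consists of a weak equivalence $\iota:\B\to\cP$ and a fibration $(p_0,p_1):\cP\to\B\times\B$ with $p_0\iota=p_1\iota=\id$.
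\end{defn}

\subsection{The path object of a differential graded $\bS$-algebra.}
Let $\B\in\dgS$ and $\R=Z^0(\B)$. Since $d$ is $\R$-linear,
\[
E=\B\otimes_\R\R\{t\},\qquad d(b\otimes f)=db\otimes f,\qquad\del(b\otimes f)=b\otimes\del f
\]
is a differential graded superalgebra with a derivation commuting with $d$. Put $\cP=E[dt]$. We have maps of differential graded superalgebras $\iota:\B\to\cP$ and $p_0,p_1:\cP\to\B$, given by
\[
\iota(b)=b\otimes1,\qquad p_i(b\otimes f)=b\,f(i),\qquad p_i(dt)=0 .
\]
They satisfy $p_i\iota=\id$. The map $(p_0,p_1)$ is surjective, as it sends $b_0\otimes(1-t)+b_1\otimes t$ to $(b_0,b_1)$. The map $\iota$ is a cohomology isomorphism by Lemma \ref{lem:exact}, with $M=\B$, and Lemma \ref{lem:cone}. It remains to see that this diagram lies in $\dgS$.

\begin{prop}\label{prop:key}
There is an $\bS$-algebra structure on $Z^0(\cP)$ for which $\iota$, $p_0$ and $p_1$ are morphisms of $\dgS$. Hence $\cP$ is a path object for $\B$.
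\end{prop}

\begin{proof}
Since $d\B^{-1}\subset\R$, the differential $E^{-1}\to E^0$ factors as
\[
E^{-1}\xrightarrow{\ \delta\ }\R\{t\}\xrightarrow{\ \kappa\ }E^0,\qquad \delta(b\otimes f)=(db)f,\qquad\kappa(f)=1\otimes f .
\]
Both maps commute with $\del$. Moreover $d\kappa=0$, and $\delta d=0$ on $E^{-2}$.

By (F2), the square-zero extension $\R\{t\}\oplus dt\,E^{-1}$ is an $\bS$-algebra. It has two $\bS$-algebra maps to $\R\{t\}\oplus\epsilon\R\{t\}$, namely
\[
f+dt\,\beta\mapsto f+\epsilon\,\del f\qquad\text{and}\qquad f+dt\,\beta\mapsto f+\epsilon\,\delta\beta .
\]
The first is the projection to $\R\{t\}$ followed by \eqref{eq:del}. The second is induced by the even map of right $\R\{t\}$-modules $dt\,\beta\mapsto\epsilon\,\delta\beta$. Their equalizer
\[
\T=\{f+dt\,\beta\mid\del f=\delta\beta\}
\]
is therefore an $\bS$-algebra. Consider the $\KK$-algebra map
\[
\phi:\T\To\cP^0,\qquad\phi(f+dt\,\beta)=\kappa f+dt\,\beta .
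\]
We claim that its image is $Z^0(\cP)$.

The image consists of cocycles, since $D(\kappa f+dt\,\beta)=dt\,\kappa(\del f-\delta\beta)=0$. Conversely, because $\iota$ is a cohomology isomorphism, every $0$-cocycle has the form
\[
\iota(r)+D(\beta+dt\,\gamma)=\kappa(r+\delta\beta)+dt\,(\del\beta-d\gamma)
\]
with $r\in\R$, $\beta\in E^{-1}$ and $\gamma\in E^{-2}$. This is the image of $(r+\delta\beta)+dt\,(\del\beta-d\gamma)$, which lies in $\T$ because
\[
\del(r+\delta\beta)=\delta\del\beta=\delta(\del\beta-d\gamma).
\]

So $Z^0(\cP)=\T/\Ker\phi$. By (F1) it is an $\bS$-algebra, and $\phi$ is a surjective $\bS$-algebra map onto it. On $\R$, the map $\iota$ is the inclusion $\R\to\T$ followed by $\phi$, so it is an $\bS$-algebra map. The composite $p_i\phi$ is the $\bS$-algebra map $f+dt\,\beta\mapsto f(i)$. As $\phi$ is surjective, $p_i:Z^0(\cP)\to\R$ is an $\bS$-algebra map too.
\end{proof}

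\begin{eg}\label{eg:poly}
One cannot use $\R[t]$ in place of $\R\{t\}$. Take the theory of $C^\infty$-superalgebras, and let $\B=C^\infty(\RR)[\theta]$, where $\theta$ is odd of degree $-1$ and $d\theta$ is the coordinate $z$. Then $D(t\theta)=tz+dt\,\theta$ is a $0$-cocycle of $\B[t,dt]$. Suppose $Z^0(\B[t,dt])$ were an $\bS$-algebra. By (F1), setting $dt=0$ and evaluating $(z,t)$ at a point would be an $\bS$-algebra map to $\RR$. The $dt$-free part of $\exp(tz+dt\,\theta)$ would then be $e^{tz}$, which is not polynomial in $t$.
\end{eg}

\subsection{The path object of a coaction.}
For $\A\in\coS$ we use, as in \cite{dg2}, the coproduct $\cP=\A\odot\D^0_0=\A\{t,dt\}$, where $t$ is the even generator of weight $0$. Let $\iota:\A\to\cP$ be the inclusion. Let $p_i:\cP\to\A$ be the identity on $\A$ and send $t$ to $i\in\A^0$ (Example \ref{eg:disc}).

\begin{prop}\label{prop:coact}
These data form a path object for $\A$.
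\end{prop}

\begin{proof}
Let $\Psi'$ be the coaction on $\A\{t\}$ which extends that of $\A$ and fixes $t$. Put $\Phi'=\Psi'_{u,0}$ and $E=\A\{t\}_\alg$. By naturality $\del$ commutes with $\Psi'$, so it preserves weights and commutes with $d$.

By (F3), $\cP=\A\{t\}\oplus dt\,\A\{t\}$. Its coaction is given by $\Psi(dt)=u^{-1}dt$ and, by (F2),
\[
\Psi(f)=\Psi'(f)+u^{-1}\nu\,dt\,\Psi'(\del f)\qquad\text{for }f\in\A\{t\}.
\]
Setting $\nu=0$ shows that $\cP^n=E^n\oplus dt\,E^{n-1}$. Setting $u=1$ shows that the differential is that of \eqref{eq:cone}. Thus $\cP_\alg=E[dt]$.

By Lemma \ref{lem:exact}, the kernel of $\del$ on $E^n$ is $\A\cap E^n=\A^n$, and any $f\in E^n$ is $\del g$ for some $g\in\A\{t\}$ with $g(0)=0$. The element $\Phi'(g)-u^{-n}g$ is killed by $\del$ and vanishes at $t=0$. By Lemma \ref{lem:exact} for $\A\{u,u^{-1}\}$ it is zero, so $g\in E^n$. Lemma \ref{lem:cone} now shows that $\iota$ is a weak equivalence.

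Finally, $(\A\times\A)^n=\A^n\times\A^n$ by Example \ref{eg:disc}, and a pair $(a_0,a_1)$ in this space is the image of $(1-t)a_0+ta_1\in\cP^n$. So $(p_0,p_1)$ is a fibration.
\end{proof}

\section{The model structures.}\label{sec:models}

\subsection{Transfer.}
Let $\bM$ be the category of $\ZZ\times\ZZ_2$-graded $\QQ$-vector spaces with an odd differential of degree $1$. Separating the bidegrees $(n,\varepsilon)$ according to $n+\varepsilon$ modulo $2$ identifies $\bM$ with the product of two copies of the category of cochain complexes. So $\bM$ is a cofibrantly generated model category whose fibrations are the surjections and whose weak equivalences are the cohomology isomorphisms \cite[Theorem 2.3.11]{hovey}.

We use the standard transfer theorem in the following form. It is the case of \cite[Theorem 11.3.2]{hirschhorn} in which the smallness conditions are automatic; see also \cite{crans}.

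\begin{thm}\label{thm:transfer}
Let $\bM$ be a cofibrantly generated model category, $\bC$ a locally presentable category, and $U:\bC\to\bM$ a functor with a left adjoint $L$. Call $f$ a fibration or a weak equivalence in $\bC$ when $Uf$ is one. Suppose that every map with the left lifting property against all fibrations is a weak equivalence. Then these classes define a model structure on $\bC$, cofibrantly generated by the images under $L$ of the generating sets of $\bM$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U:\dgS\to\bM$ be the forgetful functor. By Proposition \ref{prop:lp}, both $U$ and $U\tau^\dagger$ are right adjoints with locally presentable domains. They define the fibrations and weak equivalences of Section \ref{sec:path}. We check the remaining hypothesis of Theorem \ref{thm:transfer} in both categories at once, following Quillen. Write $H$ for the cohomology of the underlying object of $\bM$.

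Let $j:\A\to\B$ have the left lifting property against all fibrations. The map from $\A$ to the terminal object is a fibration, so there is $r:\B\to\A$ with $rj=\id$. Let $\cP$ be a path object for $\B$, given by Proposition \ref{prop:key} or Proposition \ref{prop:coact}. The square
\[
\begin{array}{ccc}
\A&\xrightarrow{\ \ \iota j\ \ }&\cP\\[2pt]
{\scriptstyle j}\big\downarrow\ &&\qquad\big\downarrow{\scriptstyle(p_0,p_1)}\\[2pt]
\B&\xrightarrow{\ (jr,\id)\ }&\B\times\B
\end{array}
\]
commutes, so there is $h:\B\to\cP$ with $p_0h=jr$ and $p_1h=\id$. The maps $H(p_0)$ and $H(p_1)$ are equal, both being inverse to $H(\iota)$. Hence $H(jr)=\id$, and $j$ is a weak equivalence.

This gives both model structures. The right adjoint $\tau^\dagger$ preserves fibrations and weak equivalences by definition, so \eqref{eq:adj} is a Quillen adjunction.
\end{proof}

\begin{eg}
The generating acyclic cofibrations of $\coS$ are the maps $\KK\to\D^n_\varepsilon$, and the generating cofibrations are the inclusions $\KK\{dx\}\to\D^n_\varepsilon$. These are the generators of \cite[Example 6.15]{dg2}, so we have obtained the same model structure.
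\end{eg}

\subsection{Variants.}
The proof is unchanged if $\bM$ is replaced by bounded or $\ZZ_2$-graded complexes, with their projective model structures. It needs only a path object in each case.

If $\B$ is non-negatively graded, then so is $\cP$. If $\B$ is non-positively graded, where fibrations are surjective in negative degrees, we use the subalgebra $\cP^{<0}\oplus Z^0(\cP)$. For differential $\bS$-algebras without a grading, that is, for coactions of $\KK\{\nu\}$, we use $\A\{t,dt\}$ and apply Lemmas \ref{lem:exact} and \ref{lem:cone} with $E=\A\{t\}$. When $\bS$ is the superization of a Fermat theory, both of our constructions preserve \emph{even} objects, whose parity is determined by the grading or by the action of $u=-1$. They therefore serve for the even categories as well.

\subsection{Comments on the statement.}

\begin{rem}
Integration cannot be dropped from Theorem \ref{thm:main}. Suppose that the model structure of part (2) exists, and give a finitely generated free $\bS$-algebra $\F$ the trivial coaction. By Example \ref{eg:disc}, the map $\F\to\F\{t,dt\}$ lifts against all fibrations, so it is a weak equivalence. The algebraic part of its target is the two-term complex $\del:\F\{t\}\to\F\{t\}$. Hence $\bS$ admits integration.
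\end{rem}

In \cite[Theorem 6.14]{dg2} the fibrations of $\coS$ are called surjective maps, and the weak equivalences are also described there through the algebraic part of the cohomology. For \eqref{eq:adj} to be a Quillen adjunction, both surjectivity and cohomology must be tested on $\A_\alg$, as we have done and as the transfer in that paper prescribes. The following example shows that the distinction matters.

\begin{eg}
For the theory of $C^\infty$-superalgebras, let $\A$ be the square-zero extension of $\RR$ by the span of even elements $a,b$ and odd elements $\alpha,\gamma$. Define a coaction by
\begin{align*}
\Psi(\alpha)&=u\alpha+\nu a,&\Psi(a)&=a,\\
\Psi(b)&=b+(\log|u|)\,a+u^{-1}\nu\gamma,&\Psi(\gamma)&=u^{-1}\gamma .
\end{align*}
Then $d\alpha=a$ and $db=\gamma$, and $\A_\alg$ is spanned by $1,\alpha,a,\gamma$. The surjection $\A\to\A/(\alpha,a)$ is not surjective on algebraic parts, since the class of $b$ has weight $0$. The augmentation $\A\to\RR$ is surjective in both senses and induces an isomorphism $H(\A,d)\cong\RR$, but $H^1(\A_\alg)=\RR\gamma$ is not zero.
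\end{eg}

\appendix
\section{Local presentability.}\label{app}

We use three general results.
\begin{enumerate}
\item[(a)] The models of a many-sorted finitary essentially algebraic theory form a locally presentable category \cite[Theorem 3.36]{ar}.
\item[(b)] So do the coalgebras of an accessible comonad on a locally presentable category \cite[Proposition A.1]{chingriehl}.
\item[(c)] A functor between locally presentable categories which preserves limits and filtered colimits has a left adjoint \cite[Theorem 1.66]{ar}.
\end{enumerate}

\begin{prop}\label{prop:lp}
The categories $\dgS$ and $\coS$ are locally presentable, and the functors $U$ and $\tau^\dagger$ have left adjoints.
\end{prop}

\begin{proof}
Differential graded $\bS$-algebras are the models of an essentially algebraic theory with one sort for each bidegree. The $\KK$-algebra operations and $d$ are total. Each operation of $\bS$ is a partial operation on the sorts of degree zero, whose domain is given by the equations $da_i=0$. So (a) applies. Since $Z^0$ commutes with limits and filtered colimits, these are computed in $\dgS$ on underlying graded sets. Thus $U$ preserves them, and (c) applies to $U$.

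The category $\coS$ consists of the coalgebras for the comonad $\cH\odot(-)$ on $\SAlg$, which preserves filtered colimits. So (b) applies, and colimits in $\coS$ are computed in $\SAlg$. The functor sending $\A$ to the set of elements of $\A^n$ of parity $\varepsilon$ preserves limits, being corepresented by $\D^n_\varepsilon$. It preserves filtered colimits, being the equalizer of the natural maps $\Phi$ and $u^{-n}$ from $\A_\varepsilon$ to $\A\{u,u^{-1}\}_\varepsilon$. Hence $\tau^\dagger$ preserves limits and filtered colimits, and (c) provides $\tau_\dagger$.
\end{proof}

\begin{rem}
The bounded variants of $\dgS$ and its even version are essentially algebraic in the same way, and the ungraded variant is covered by (b). Even coactions are defined by the equality of two natural automorphisms of the underlying algebra. They form an accessible subcategory \cite[Lemma 2.76]{ar} which is closed under colimits, and so is locally presentable. The same arguments give the left adjoints in all these cases.
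\end{rem}

\end{document}
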